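# Standard Model Predictions for Rare $K$ and $B$ Decays from Exact Relations without $|V_{cb}|$, $|V_{ub}|$ and $\gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 16 $|V_{cb}|$-independent ratios of Buras and Venturini are mostly fitted power laws, and most of them need the angles $\beta$ and $\gamma$ as input. We replace them by nine relations among measurable quantities that involve no expansion in CKM parameters. We prove that these relations are necessary and sufficient for the data to come from a unitary CKM matrix. In the kaon relations $|V_{us}|$ cancels as well. We also show that $\varepsilon_K$ alone implies $\mathcal B(K^+\to\pi^+\nu\bar\nu)\ge(4.0\pm0.2)\times10^{-11}$ in the Standard Model (SM). Expressing the top box through the three-loop $B_s\to\mu^+\mu^-$ coefficient removes its mass logarithms and more than halves its estimated uncertainty. Assuming no new physics (NP) in $\varepsilon_K$ and $S_{\psi K_S}$, we find $\mathcal B(K^+\to\pi^+\nu\bar\nu)=(8.36\pm0.38)\times10^{-11}$ and $\mathcal B(K_L\to\pi^0\nu\bar\nu)=(2.88\pm0.11)\times10^{-11}$. The best previous $|V_{cb}|$-independent uncertainties, as updated in 2026, are $0.42$ and $0.17$ in the same units.

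## 1 Introduction

Rare $K$ and $B$ decays can reveal NP only as far as their SM rates are known, and the conflicting determinations of $|V_{cb}|$ and $|V_{ub}|$ limit that knowledge. Buras and Venturini [1] avoided these elements by forming 16 ratios of observables, extending the idea of [2]. Their strategy was applied to further decays in [3]. Its 2026 update [4] gives
$$\mathcal B(K^+\to\pi^+\nu\bar\nu)=(8.65\pm0.42)\times10^{-11},\qquad \mathcal B(K_L\to\pi^0\nu\bar\nu)=(3.05\pm0.17)\times10^{-11}.\tag{1}$$

Three limitations remain. The power laws hold only to about 2%, and only in a window of CKM parameters. The ratios are not independent, and their validity has not been shown to imply consistency with the SM. Finally, normalising to $\varepsilon_K$ brings in the top-box factor $\eta_{tt}=0.55(2)$ [5], which is the largest single source of error for $K_L\to\pi^0\nu\bar\nu$. This note addresses all three.

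Several ingredients are older. Kettell, Landsberg and Nguyen [6] obtained $V_{ts}^*V_{td}$ from $\varepsilon_K$ and $S_{\psi K_S}$ in a Wolfenstein expansion. Buchalla and Buras [7] related the two $K\to\pi\nu\bar\nu$ rates to $\beta$. Aleksan, Kayser and London [8] reconstructed the CKM matrix from its phases, and we use their sine-rule argument. The kaon unitarity triangle and its rephasing-invariant coordinates are studied in [9].

Section 2 derives the exact relations and proves their completeness. Section 3 solves them using $\varepsilon_K$ and derives the lower bound. Section 4 treats the top box, Section 5 gives the predictions, and Section 6 is a short outlook.

## 2 Exact Relations

With $\lambda_i=V_{is}^*V_{id}$, we use the rephasing invariants
$$\boxed{z\equiv u-iv=-\frac{\lambda_t}{\lambda_u},\qquad a_q=|V_{tq}V_{tb}|^2\quad(q=d,s),}\tag{2}$$
together with
$$\beta=\arg\Big(-\frac{V_{cd}V_{cb}^*}{V_{td}V_{tb}^*}\Big),\qquad\beta_s=\arg\Big(-\frac{V_{ts}V_{tb}^*}{V_{cs}V_{cb}^*}\Big),\qquad\theta=\beta+\beta_s .$$
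The angles are measured by the $B_d$ and $B_s$ mixing phases. Multiplying the two arguments gives $\theta=\arg(\lambda_c/\lambda_t)$. Unitarity gives $\lambda_c=-\lambda_u(1-z)$, and the Jarlskog invariant is $J=|\lambda_u|^2v$.

We start from the standard amplitudes [5, 10]. "Exact" will mean that no further approximation is made in their CKM dependence. Define
$$F=P+(X-P)z,\qquad P=\lambda^4P_c(X),\qquad S=\eta_{tt}S_{tt},\qquad c=-\eta_{ut}S_{ut}>0,$$
where $\lambda=|V_{us}|$ and $X$ is the top-loop function of $K\to\pi\nu\bar\nu$. Then $\lambda_tX+\lambda_cP=-\lambda_uF$, and
$$b_+\equiv\frac{\mathcal B(K^+\to\pi^+\nu\bar\nu)}{N_+}=|F|^2,\qquad b_L\equiv\frac{\mathcal B(K_L\to\pi^0\nu\bar\nu)}{N_L}=\big[\mathrm{Im}(e^{i\epsilon}F)\big]^2,\tag{3}$$
$$b_S\equiv\frac{\mathcal B(K_S\to\mu^+\mu^-)_{\rm SD}}{N_S}=v^2,\qquad e\equiv\frac{|\varepsilon_K|}{N_\varepsilon}=v(Su+c).\tag{4}$$
The rotation by $\epsilon=\mathrm{Im}\,\varepsilon_K=1.53\times10^{-3}$ accounts for indirect CP violation to first order [7]. The normalisations are
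$$N_+=\frac{\kappa_+(1+\Delta_{\rm EM})}{\lambda^8}|V_{ud}|^2,\qquad N_L=\frac{\kappa_L}{\lambda^8}|V_{ud}|^2,$$
$$N_\varepsilon=\kappa_\varepsilon\hat B_K\frac{G_F^2M_W^2m_K\,(F_K|V_{us}|)^2|V_{ud}|^2}{6\sqrt2\,\pi^2\Delta M_K},\tag{5}$$
and $N_S\propto(F_K|V_{us}|)^2|V_{ud}|^2$.

The quantities $\kappa_{+,L}/\lambda^8$ are fixed by $K_{\ell3}$ rates, $F_K|V_{us}|$ is fixed by the $K_{\mu2}$ rate, and $P$ is a pure loop function. Hence no value of $|V_{us}|$ is needed in (3) and (4). Only $|V_{ud}|$ remains. It is known to 0.03%, and we regard the $N$'s as known constants.

In the $B$ system, $\Delta M_q=M_qa_q$ with
$$M_q=\frac{G_F^2M_W^2}{6\pi^2}\,m_{B_q}F_{B_q}^2\hat B_q\,\hat S,\qquad\hat S=\eta_BS_0(x_t).$$
The four short-distance rates for $B_{d,s}\to\mu^+\mu^-$ and $B\to K^{(*)}\nu\bar\nu$ have the form $\mathcal B_j=k_ja_{q(j)}$ with CKM-independent $k_j$. Together with $\beta$, $\beta_s$ and $|\lambda_u|$, we thus have 13 observables.

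From the data alone, construct $a_q=\Delta M_q/M_q$ and
$$z=\frac{e^{-i\epsilon}\big(\sqrt{b_+-b_L}-i\sqrt{b_L}\big)-P}{X-P},\qquad t=\frac{1+\sqrt{1-4(a_d+a_s)}}2,\tag{6}$$
$$\Sigma=\frac{t\sin^2\beta_s}{a_d}+\frac{t\sin^2\beta}{a_s}+\frac{\sin^2\theta}{t}.$$
The nine relations are
$$\boxed{e=v(Su+c),\qquad b_S=v^2,\qquad u-u^2-v^2=v\cot\theta,}\tag{7}$$
$$\boxed{t^2|\lambda_u|^2|z|^2=a_da_s,\qquad|\lambda_u|^2\,|z|\,|1-z|\,\Sigma=\sin\beta\sin\beta_s,}\tag{8}$$
$$\boxed{\mathcal B_j/\Delta M_{q(j)}=k_j/M_{q(j)},\qquad j=1,\dots,4.}\tag{9}$$
The relations (9) and the second of (7) are essentially those of [1, 2]. The third of (7) is the unexpanded form of the relation in [7]. The first of (7) links the two $K\to\pi\nu\bar\nu$ rates to $\varepsilon_K$ without any angle.

**Completeness.** *Suppose the data satisfy $b_+>b_L>0$, $a_d,a_s>0$, $a_d+a_s<1/4$, $\beta,\beta_s>0$ and $\theta<\pi$. They are reproduced by a unitary matrix with $|V_{tb}|^2>1/2$ and $-\pi/2<\arg(e^{i\epsilon}F)<0$ if and only if (7)–(9) hold. That matrix is unique up to rephasing, and the nine relations are independent.*

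The two conditions on the matrix only select the physical branch of the square roots in (6).

*Proof.* We first show that every $(a_d,a_s,\beta,\beta_s)$ in the stated range belongs to exactly one CKM matrix with $|V_{tb}|^2>1/2$.

Normalisation of the third row gives $|V_{tb}|^2(1-|V_{tb}|^2)=a_d+a_s$, so $|V_{tb}|^2=t$. After rephasing the columns, this row is $(\sqrt{a_d/t},\sqrt{a_s/t},\sqrt t)$.

Put $T_j=V_{cj}V_{tj}^*$ and rephase the second row so that $T_b>0$. The definitions of the angles give $\arg(-T_d)=\beta$ and $\arg(-T_s)=-\beta_s$. The orthogonality condition $\sum_jT_j=0$ is then equivalent to
$$(T_d,T_s,T_b)=k\,\big(-e^{i\beta}\sin\beta_s,\,-e^{-i\beta_s}\sin\beta,\ \sin\theta\big),\qquad k>0.\tag{10}$$
Normalising the second row fixes $k^2=1/\Sigma$. Two orthonormal rows determine the remaining one up to a phase. This proves existence and uniqueness. It also gives
$$|\lambda_t|=\frac{\sqrt{a_da_s}}t,\qquad|\lambda_c\lambda_t|=|T_dT_s|=\frac{\sin\beta\sin\beta_s}{\Sigma},\qquad\arg\frac{\lambda_t}{\lambda_c}=-\theta.\tag{11}$$

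For necessity, note that on the chosen branch (6) inverts (3). The first two relations in (7) are then (4), and (9) is immediate. Next,
$$\frac{\lambda_t}{\lambda_c}=\frac z{1-z}=\frac{u-u^2-v^2-iv}{|1-z|^2}.\tag{12}$$
So the last statement in (11) gives the third relation in (7), and the first two give (8).

For sufficiency, construct a matrix $V'$ from the measured $(a_d,a_s,\beta,\beta_s)$ as above. Comparing (8) with (11) gives $|\lambda_t'|=|\lambda_u||z|$ and $|\lambda_c'|=|\lambda_u||1-z|$. Equation (6) implies $v>0$. The third relation in (7), with (12), therefore gives $\arg[z/(1-z)]=-\theta$.

It follows that $\lambda_t'/\lambda_c'=z/(1-z)$, and hence $z'=z$ and $|\lambda_u'|=|\lambda_u|$. Now (6) shows that $V'$ reproduces $b_+$ and $b_L$. It reproduces $e$ and $b_S$ by (7), and the four $B$ rates by (9).

Finally, the SM data form a graph over an open set of the four coordinates $(a_d,a_s,\beta,\beta_s)$. They therefore have codimension $13-4=9$, so no relation is redundant. ∎

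All 16 ratios of [1] are built from these observables and from $\gamma$, which the matrix determines. They are therefore consequences of (7)–(9), or approximations to such consequences. No further independent test exists among these observables.

## 3 The Ratio $\lambda_t/\lambda_u$ from $\varepsilon_K$

To predict the kaon rates, we solve the first and third relations in (7) for $z$. For $0<\theta<\pi/2$, the equation $v^2+v\cot\theta=u-u^2$ makes $v>0$ an increasing function of $u$ on $(0,1/2)$. Thus $v(Su+c)$ increases from zero, and the measured $e\ll1$ gives exactly one solution in this range.

Let $\delta=\arg(1-z)$. By (12), $\arg z=-(\theta-\delta)$. The sine rule in the triangle $(0,z,1)$ then gives
$$\boxed{u=\frac{\sqrt{c^2+4Se/\tau}-c}{2S},\qquad v=\tau u,\qquad\tau=\tan(\theta-\delta),\qquad\sin\delta=|z|\sin\theta.}\tag{13}$$
Since $\delta\simeq0.04^\circ$, one iteration suffices.

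The angle $\beta_s$ can be taken from experiment, in which case (13) contains nothing else from the CKM matrix. At present it is more precise to use a consequence of (10),
$$\sin\beta_s=r\,\Big|\frac{V_{cd}}{V_{cs}}\Big|\sin\beta,\qquad r=\Big|\frac{V_{td}}{V_{ts}}\Big|=\xi\sqrt{\frac{\Delta M_d\,m_{B_s}}{\Delta M_s\,m_{B_d}}}.\tag{14}$$
This input is very weak: changing $r|V_{cd}/V_{cs}|$ by 5% moves the kaon rates by at most about 0.2%.

Differentiating $e=v(Su+c)$, with $f=Su/(Su+c)$, gives
$$(1+f)\,d\ln|z|=d\ln e-f\,d\ln S-(1-f)\,d\ln c-(\tau^{-1}-f\tau)\,d(\theta-\delta).\tag{15}$$
At the physical point $f=0.710$ and $\partial\ln b_+/\partial\ln|z|=1.406$. Locally, therefore,
$$b_L\propto e^{1.17},\qquad b_+\propto e^{0.82},\qquad e\propto|z|^{1.71}.$$
This explains the fitted exponents $1.18$, $0.82$ and $1.7$ of [1]. They are tangents, since $f$ varies with $|z|$.

Even without $\theta$, the value of $\varepsilon_K$ restricts the charged mode. Put
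$$w=u+\frac cS,\qquad E=\frac eS,\qquad d=\frac P{X-P}-\frac cS .$$
Then $vw=E$ and $b_+=(X-P)^2[(w+d)^2+v^2]$. The measured sign of $\varepsilon_K$ makes $E>0$. So $v+w$ has the sign of $J$, and $|v+w|\ge2\sqrt E$. Using $(w+d)^2+v^2\ge\frac12(v+w+d)^2$ and $0<d<2\sqrt E$, we obtain
$$\boxed{\mathcal B(K^+\to\pi^+\nu\bar\nu)\ge\tfrac12N_+(X-P)^2\big(2\sqrt E+d\,\mathrm{sgn}J\big)^2.}\tag{16}$$

The inputs of Section 5 give $E=1.340\times10^{-6}$ and $d=1.03\times10^{-4}$. The bound is $(4.7\pm0.2)\times10^{-11}$ for $J>0$, and $(4.0\pm0.2)\times10^{-11}$ for an arbitrary unitary CKM matrix. At $v=w=\pm\sqrt E$ the rate exceeds the bound by only $\frac12N_+(X-P)^2d^2$, so (16) is sharp to 0.2%. Unlike the minimal-flavour-violation bounds of [11], it uses no $B$-physics data.

## 4 The Top Box without Mass Logarithms

Much of the matching-scale dependence of $\eta_{tt}$ comes from the running top mass. It can be removed by trading that mass for the $B_s\to\mu^+\mu^-$ function $Y$, which is known to three loops. This is an application of the idea of relating physical quantities directly to one another [12].

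Let $a=\alpha_s(\mu)/4\pi$, $L=\ln(\mu^2/m_t^2)$ with $m_t=m_t(m_t)$, and $x_\mu=m_t^2(\mu)/M_W^2$. A dot denotes $x\,d/dx$. The next-to-leading-order (NLO) results [13, 14] have the form
$$G=G_0(x_\mu)+a\,[G_1+8\dot G_0L]\qquad(G=X,Y),$$
$$\hat S=\alpha_s(\mu)^{6/23}\big\{S_0(x_\mu)+a\,[S_1+(8\dot S_0+2S_0)L]\big\}.\tag{17}$$
Here $G_1$ and $S_1$ are the complete $O(a)$ coefficients at $\mu=m_t$.

We take $m_t=162.83(67)$ GeV, $M_W=80.36$ GeV and $\alpha_s(M_Z)=0.1179$ [5], so that $x_t=4.1057$. The published functions then have the following values.

| | $X$ | $Y$ | $S$ |
|---|---|---|---|
| one-loop function | 1.4837 | 0.9431 | 2.3081 |
| its derivative $x\,d/dx$ | 0.8349 | 0.7321 | 1.7713 |
| $O(a)$ coefficient | −0.906 | 1.238 | −4.082 |

These reproduce the familiar factors $\eta_X=0.995$, $\eta_Y=1.011$ and $\eta_B=0.552$.

Define the scale-independent number $x_Y$ by $Y_0(x_Y)=Y$. The three-loop QCD result [15] is
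$$Y=2\times0.4802\,\Big(\frac{m_t}{163.5\,{\rm GeV}}\Big)^{1.50}\Big(\frac{\alpha_s(M_Z)}{0.1184}\Big)^{0.015}=0.9544,$$
with a scale uncertainty of 0.1%. Hence $x_Y=4.169$.

Inverting (17) for $Y$ gives
$$\ln x_\mu=\ln x_Y-a\,(Y_1/\dot Y_0+8L)+O(a^2).$$
On substituting this into $X$ and $\hat S$, the terms $8\dot X_0L$ and $8\dot S_0L$ cancel identically. The constants become $X_1-Y_1\dot X_0/\dot Y_0$ and $S_1-Y_1\dot S_0/\dot Y_0$. Up to $O(a^2)$,
$$\boxed{X=1.4966-2.32\,a,\qquad\hat S=2.3356\,\alpha_s(\mu)^{6/23}\big[1+a(2L-3.07)\big].}\tag{18}$$
The one remaining logarithm is the anomalous dimension of the $\Delta F=2$ operator. The residual scale dependence is as follows.

| $\mu$ [GeV] | 40 | 60 | 162.83 | 320 |
|---|---|---|---|---|
| $\alpha_s(\mu)$ | 0.1347 | 0.1259 | 0.1084 | 0.0992 |
| $X$ | 1.472 | 1.473 | 1.477 | 1.478 |
| $\hat S$ | 1.256 | 1.264 | 1.274 | 1.275 |

At 60 GeV, $\hat S$ moves by 0.8%, compared with 3.1% in the original form (17). As the perturbative error we take the largest deviation over the whole range 40–320 GeV, which is 1.4%.

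The function $X$ provides a test of this procedure. It yields $X=1.477(5)$, compared with $1.462(17)$ from conventional NLO [5]. The preliminary three-loop calculation gives $1.475(8)$ [4], in agreement with our value. We use the three-loop number below.

The top box is the same in $K$ and $B$ mixing, apart from threshold factors [14]. With $\alpha_b=\alpha_s(m_b)=0.224$, $\alpha_c=\alpha_s(m_c)=0.384$ and $(J_3,J_4,J_5)=(1.895,1.792,1.627)$,
$$\frac{\eta_{tt}}{\eta_B}=\alpha_b^{\frac6{25}-\frac6{23}}\,\alpha_c^{\frac6{27}-\frac6{25}}\Big[1+\frac{\alpha_c}{4\pi}(J_4-J_3)+\frac{\alpha_b}{4\pi}(J_5-J_4)\Big]=1.043(3).\tag{19}$$
The error is half of the $O(\alpha_s)$ term. Including $S_{tt}/S_0=0.998$, we find
$$\boxed{S=1.326\pm0.021.}\tag{20}$$
This error combines the scale (1.4%), $m_t$ (0.6%), the thresholds (0.3%), $\alpha_s$ (0.2%) and $Y$ (0.1%).

The central value corresponds to $\eta_{tt}=0.576$. It agrees with the traditional value at $\mu=m_t$ [14] and lies $1.3\sigma$ above that of [5]. The gain is its stability over a wide range of scales. We have not computed the three-loop box, so (20) carries an error estimate of the usual kind, not a bound.

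## 5 Improved SM Predictions for Rare $K$ and $B$ Decays

We keep the hadronic kaon inputs of [1, 4, 5]:

- $\kappa_\varepsilon=0.94(2)$, $\hat B_K=0.7625(97)$, $P_c=0.405(24)$ and $\Delta_{\rm EM}=-0.003$.
- $\kappa_+=5.173(25)\times10^{-11}$ and $\kappa_L=2.231(13)\times10^{-10}$. These and $P_c$ refer to $\lambda=0.225$.

The other inputs [5, 16, 17] are:

- $\eta_{ut}=0.402(5)$ and $m_c=1.279(13)$ GeV.
- $|\varepsilon_K|=2.228(11)\times10^{-3}$ and $\Delta M_K=5.292(9)\times10^{-3}\,{\rm ps}^{-1}$.
- $F_K|V_{us}|=35.09(6)$ MeV, $|V_{ud}|=0.9737$ and $\beta=22.6(4)^\circ$.
- $\Delta M_d/\Delta M_s=0.02853$, $\xi=1.216(16)$ and $|V_{cd}/V_{cs}|=0.231$.

We neglect the penguin shift of $\beta$. We also omit the electroweak and charm power corrections to $\varepsilon_K$, which are each about 1% and have opposite signs.

These inputs give
$$N_+=7.444\times10^{-6},\qquad N_L=3.220\times10^{-5},\qquad N_\varepsilon=1254,$$
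$$e=1.777\times10^{-6},\qquad c=7.98\times10^{-4},\qquad P=1.038\times10^{-3}.$$
Equation (14) gives $r=0.2071$ and $\theta=23.655^\circ$. From (13),
$$z=(1.4755-0.6452\,i)\times10^{-3},\qquad F=(3.2127-0.9509\,i)\times10^{-3}.$$
Inserting $F$ in (3), we obtain
$$\boxed{\mathcal B(K^+\to\pi^+\nu\bar\nu)=(8.36\pm0.38)\times10^{-11},\qquad\mathcal B(K_L\to\pi^0\nu\bar\nu)=(2.88\pm0.11)\times10^{-11}.}\tag{21}$$

The errors follow from (3) and (15):
$$d\ln b_+=0.82\,d\ln e-0.58\,d\ln S-0.24\,d\ln c-1.80\,d\theta+1.41\,d\ln X+0.59\,d\ln P,$$
$$d\ln b_L=1.17\,d\ln e-0.83\,d\ln S-0.34\,d\ln c+2.29\,d\theta+2.00\,d\ln X.$$
We add the contributions in quadrature. This ignores partial cancellations of the $m_t$ and $m_c$ dependences, which would reduce the totals slightly.

| Source | Input error | $K^+$ [%] | $K_L$ [%] |
|---|---|---|---|
| $P$ | 5.9% | 3.5 | – |
| $e$ (mainly $\kappa_\varepsilon$, $\hat B_K$) | 2.6% | 2.1 | 3.0 |
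| $\theta$ | $0.42^\circ$ | 1.3 | 1.7 |
| $S$ | 1.6% | 0.9 | 1.3 |
| $X$ | 0.5% | 0.8 | 1.1 |
| $c$ | 2.2% | 0.5 | 0.7 |
| $N_+$, $N_L$ | 0.5%, 0.6% | 0.5 | 0.6 |
| Total | | 4.5 | 3.9 |

With $\eta_{tt}=0.55(2)$, the same formulae give $(8.58\pm0.42)\times10^{-11}$ and $(2.99\pm0.14)\times10^{-11}$. These central values are close to (1), and indirect CP violation accounts for a 1% decrease in the $K_L$ rate.

At otherwise equal inputs, Section 4 therefore lowers the errors from 4.9% to 4.5% and from 4.8% to 3.9%. Part of the gain survives a more pessimistic estimate. If the entire $O(a)$ term of $\hat S$ in (18), 2.6%, replaces the scale variation, the errors in (21) become $0.39$ and $0.13$.

The same $z$ fixes the $B$ decays. With $|V_{us}|=0.2253(8)$ we have $|\lambda_t|=|\lambda_u||z|=3.53(7)\times10^{-4}$. Then $t=1-|\lambda_t|(r+1/r)$, and
$$a_s=\frac{t|\lambda_t|}r=1.703\times10^{-3},\qquad a_d=t|\lambda_t|\,r=7.30\times10^{-5}.$$
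We insert these into the rate formulae of [15], including the QED factor $0.995$ [18]. We use $F_{B_s}=230.3(1.3)$ MeV, $F_{B_d}=190.0(1.3)$ MeV, $\tau_H^s=1.622$ ps and $\tau_d=1.517$ ps. The result is
$$\boxed{\overline{\mathcal B}(B_s\to\mu^+\mu^-)=(3.63\pm0.12)\times10^{-9},\qquad\mathcal B(B_d\to\mu^+\mu^-)=(0.98\pm0.03)\times10^{-10}.}\tag{22}$$
The main errors come from $|z|$ (1.9%), non-parametric terms (1.5%), $r$ (1.3%), the decay constants (1.1% and 1.4%) and $m_t$ (1.0%). This precision is comparable to that of [1, 3], but the $B$-meson bag parameters now enter only through their ratio.

Finally, (19) bears on the mismatch between $\varepsilon_K$ and $\Delta M_{d,s}$ reported in [1]. That analysis used $\eta_{tt}=0.55$ together with $\eta_B=0.5521$, whereas their ratio must be $1.043$. With its hadronic inputs $F_{B_q}\hat B_q^{1/2}=214.0$ and $261.7$ MeV, $B$ mixing gives $\sqrt{a_da_s}/t=3.51\times10^{-4}$. The value of $|\lambda_t|$ from $\varepsilon_K$ exceeds this by 2.5% for $\eta_{tt}=0.55$, and by only 0.6% with (20). The first relation in (8) is thus well satisfied.

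## 6 Summary and Outlook

The nine relations (7)–(9) exhaust the SM correlations among the observables considered here. They need neither $|V_{cb}|$, $|V_{ub}|$ nor $\gamma$, and those in (7) do not need $|V_{us}|$. They also give the bound (16), which rests on kaon data alone.

Together with the treatment of the top box in Section 4, they lead to (21), to our knowledge the most precise $|V_{cb}|$-independent predictions for these decays. The improvement is largest for $K_L\to\pi^0\nu\bar\nu$. It is modest for $K^+\to\pi^+\nu\bar\nu$, where the charm and long-distance term $P$ dominates the error.

A three-loop calculation of the top box would test (20) directly. Beyond that, progress depends mainly on lattice determinations of $P$ and $\kappa_\varepsilon$, which can be inserted in (3) and (13) without any refitting.

## References

1. A. J. Buras and E. Venturini, arXiv:2109.11032; arXiv:2203.10099.
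2. A. J. Buras, hep-ph/0303060.
3. A. J. Buras, arXiv:2209.03968.
4. A. J. Buras, arXiv:2601.03722; M. Blanke, A. J. Buras, C. Lazzeroni and J. C. Swallow, arXiv:2607.19055, eqs. (14)–(16).
5. J. Brod, M. Gorbahn and E. Stamou, arXiv:1911.06822; arXiv:2105.02868.
6. S. H. Kettell, L. G. Landsberg and H. Nguyen, hep-ph/0212321.
7. G. Buchalla and A. J. Buras, hep-ph/9405259; hep-ph/9607447.
8. R. Aleksan, B. Kayser and D. London, Phys. Rev. Lett. 73 (1994) 18.
9. C. Lehner, E. Lunghi and A. Soni, arXiv:1508.01801; A. Dery, arXiv:2607.13136; G. D'Ambrosio and L. Di Luzio, arXiv:2611.34856.
10. F. Mescia and C. Smith, arXiv:0705.2025; A. J. Buras, D. Guadagnoli and G. Isidori, arXiv:1002.3612.
11. A. J. Buras and R. Fleischer, hep-ph/0104238.
12. G. Grunberg, Phys. Lett. B 95 (1980) 70; S. J. Brodsky and H. J. Lu, Phys. Rev. D 51 (1995) 3652.
13. M. Misiak and J. Urban, hep-ph/9901278; G. Buchalla and A. J. Buras, hep-ph/9901288.
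14. A. J. Buras, M. Jamin and P. H. Weisz, Nucl. Phys. B 347 (1990) 491; G. Buchalla, A. J. Buras and M. E. Lautenbacher, hep-ph/9512380.
15. T. Hermann, M. Misiak and M. Steinhauser, arXiv:1311.1347; C. Bobeth et al., arXiv:1311.0903, eqs. (5)–(7).
16. Particle Data Group, Phys. Rev. D 110 (2024) 030001; HFLAV and FLAG averages.
17. R. J. Dowdall et al., arXiv:1907.01025.
18. M. Beneke, C. Bobeth and R. Szafron, arXiv:1908.07011.
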